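\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[The eigenvalue sector without asymptotics]
{The eigenvalue sector of $\mathcal{PT}$-symmetric oscillators,
without asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polynomial of degree at most $n\geq 1$ with nonnegative
coefficients. Shin proved that the eigenvalues of
$-\frac{d^2}{dx^2}+P(x^2)-(ix)^{2n+1}$ on the real line are nonzero and
satisfy $|\arg\lambda|\leq\frac{\pi}{2n+3}$. We give an elementary proof,
with strict inequality. It follows the single function $u'\bar u$ along a
broken line that begins and ends on the real axis, and it needs no
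asymptotic theory of solutions in the complex plane.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the eigenproblem
\begin{equation}\label{eigen}
-u''(x)+[P(x^2)-(ix)^{2n+1}]u(x)=\lambda u(x),\quad x\in\R,
\qquad u(\pm\infty)=0,
\end{equation}
where $n\geq1$ and $P(z)=\sum_{k=0}^n a_kz^k$ with every $a_k\geq0$. The
case $P\equiv0$ is allowed. We call $\lambda\in\C$ an \emph{eigenvalue} if
\eqref{eigen} has a solution $u\not\equiv0$.

Interest in this problem goes back to the conjecture of Bessis and
Zinn-Justin that the cubic oscillator has positive eigenvalues; see
\cite{BB}. As a step toward it, Shin \cite[Theorem 2]{S1} showed that every
eigenvalue of \eqref{eigen} is nonzero and has
$|\arg\lambda|\leq\frac{\pi}{2n+3}$. Positivity was later established for
$n=1$ \cite{DDT,S2} (see also \cite{GG}) and for $P\equiv0$ \cite{S3}. Those
proofs use spectral determinants and the growth theory of entire functions.

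Shin obtains the sector by integrating the equation against $\bar u$ along
rotated lines and letting the angle tend to a critical value. For
$P\equiv0$, Ramond \cite[Lemma 3.3]{R} recently obtained the open sector by
integrating along two half-lines. Both computations are short, but both
require that an eigenfunction decay along rays off the real axis. That fact
is the hard part, and it is imported from the asymptotic theories of Hille
\cite[\S7.4]{H} and Sibuya \cite{Sib}, respectively. Our proof does not need
it. Besides calculus, we use only that a solution of a linear equation
$u''=qu$ with polynomial $q$ is entire and is determined by the values of
$u$ and $u'$ at one point.

Section \ref{sector} contains the whole proof. In Section \ref{extension}
we add one segment to the path and recover Shin's extension to potentials
with several odd terms. The last section compares the argument with the
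earlier ones.

Several of our ingredients are not new. Formula \eqref{green} below is the
differential form of Hille's Green's transform \cite[\S11.3]{H}. Mezincescu
\cite{M} used the resulting monotonicity on the real axis, and Shin
\cite[\S3]{S1} used it on segments in the plane to find zero-free regions
for the cubic oscillator. Our angle $\theta$ is the limiting angle of
\cite{S1}, and sign arguments on rotated half-lines occur in \cite{S2,R}.
What we add is the path: it leaves the negative axis in place, and it
returns to the positive axis under the differential inequality
\eqref{growth}. The return plays a role like that of the progressive paths
in the Liouville--Green method \cite[Chapter 6]{O}, but no approximate
solution is constructed.

\section{The eigenvalues lie in an open sector}\label{sector}

Throughout, we write
\[
m=2n+1,\qquad \theta=\frac{\pi}{2(m+2)},\qquad \omega=e^{-i\theta},
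\qquad\text{so that}\quad i\omega^{m+2}=1.
\]

\begin{theorem}\label{main}
Every eigenvalue $\lambda$ of \eqref{eigen} satisfies $\lambda\neq0$ and
$|\arg\lambda|<\frac{\pi}{2n+3}$.
\end{theorem}

We will show that an eigenvalue outside this sector keeps $u'\bar u$ away
from zero along the ray $\arg z=-\theta$, and that this prevents $u$ from
vanishing at $+\infty$. Figure \ref{path} shows the path.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,>=latex]
\draw[dotted] (0,0)--(5.804,0);
\draw[dotted] (1.902,-0.618)--(3.6,-1.17)
   node[right]{\small $\arg z=-\theta$};
\draw[thick,->] (-3,0)--(-1.4,0);
\draw[thick,->] (-1.5,0)--(0,0)--(1.14,-0.371);
\draw[thick,->] (1.05,-0.341)--(1.902,-0.618)--(3.95,-0.294);
\draw[thick,->] (3.853,-0.309)--(5.804,0)--(7.6,0);
\fill (0,0) circle (1.5pt) node[above]{$0$};
\fill (1.902,-0.618) circle (1.5pt) node[below]{$z_0$};
\fill (5.804,0) circle (1.5pt) node[above]{$x_0$};
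\end{tikzpicture}
\caption{The path for $n=1$. The imaginary part of $F=\omega u'\bar u$ is
nonincreasing up to $z_0$, and its real part is nondecreasing from $z_0$
on.}\label{path}
\end{figure}

\begin{proof}
Let $u$ be an eigenfunction. Since $-(ix)^m=\pm ix^m$, after replacing
$u(x)$ by $u(-x)$ if necessary, $u$ is an entire solution of
\[
u''=qu,\qquad q(z)=P(z^2)+iz^m-\lambda .
\]
Replacing $u(x)$ by $\overline{u(-x)}$ changes $\lambda$ to $\bar\lambda$.
So if the theorem fails, we may assume $\lambda=|\lambda|e^{i\gamma}$ with
$2\theta\leq\gamma\leq\pi$ (this includes $\lambda=0$). Then
\begin{equation}\label{signs}
\Im(\omega\lambda)\geq0\qquad\text{and}\qquad\Im(\omega^2\lambda)\geq0 .
\end{equation}
Put $F=\omega u'\bar u$. By the product rule, the derivative of $F$ in the
direction of a unit complex number $\tau$ is
\begin{equation}\label{green}
D_\tau F=\omega\bar\tau\,|u'|^2+\omega\tau q\,|u|^2 .
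\end{equation}

\medskip
\noindent\emph{Step 1: $F\to0$ along a sequence at each end of the real
axis.}
On $\R$, the function $\rho=|u|^2$ satisfies
$\frac12\rho''=|u'|^2+\rho\Re q\geq|u'|^2-|\lambda|\rho$. For each integer
$j$, the mean value theorem gives $\xi_j\in(j-1,j+1)$ with
$\rho''(\xi_j)=\rho(j+1)-2\rho(j)+\rho(j-1)$. As $\rho(\pm\infty)=0$, we get
$u'(\xi_j)\to0$, and hence $F(\xi_j)\to0$, as $j\to\pm\infty$.

\medskip
\noindent\emph{Step 2: $|F|$ is bounded away from zero on the ray
$\{r\omega:r\geq0\}$.}
For $x<0$, \eqref{green} and \eqref{signs} give
\[
D_1\Im F=-\sin\theta\,|u'|^2
+\bigl[x^m\cos\theta-P(x^2)\sin\theta-\Im(\omega\lambda)\bigr]|u|^2<0,
\]
because $u$ and $u'$ have no common zero. By Step 1,
$\Im F(0)=-\delta$ for some $\delta>0$. At $z=r\omega$ with $r\geq0$, the
term $\omega^2iz^m=r^m$ is real, so
\[
D_\omega\Im F=-\Bigl[\,\sum_{k=0}^n a_kr^{2k}\sin\bigl((2k+2)\theta\bigr)
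+\Im(\omega^2\lambda)\Bigr]|u|^2\leq0,
\]
since $0<(2k+2)\theta<\frac\pi2$. Thus $|F|\geq-\Im F\geq\delta$ on the ray.

\medskip
\noindent\emph{Step 3: Back to the real axis.}
Let $z=re^{-is}$ with $0\leq s\leq\theta$, and let $\tau=e^{i\phi}$ with
$-\theta\leq\phi\leq\theta/2$. Then
\[
\Re(\omega\bar\tau)=\cos(\theta+\phi)\geq\tfrac12,\qquad
\Re(\omega\tau q)=r^m\sin(ms+\theta-\phi)+O(r^{m-1})
\]
as $r\to\infty$, uniformly in $s$ and $\phi$. The angle $ms+\theta-\phi$ lies
in $[\theta/2,\pi/2]$. Hence for some $R>0$ and all these directions $\tau$,
\begin{equation}\label{growth}
D_\tau\Re F\geq\tfrac12\bigl(|u'|^2+|u|^2\bigr)\geq|F|
\quad\text{on }\ \Sigma=\{-\theta\leq\arg z\leq0,\ \Re z\geq R\}.
\end{equation}
By \eqref{growth} with $\tau=\omega$ and Step 2, $\Re F$ eventually grows at
rate at least $\delta$ along the ray. So $\Re F(z_0)\geq1$ at some point
$z_0\in\Sigma$ of the ray. From $z_0$, move in the direction $e^{i\theta/2}$
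until the real axis is reached, at $x_0$ say, and then move along the axis
to $+\infty$. This path stays in $\Sigma$, so $\Re F$ is nondecreasing on it
by \eqref{growth}. Therefore $\Re F\geq1$ on $[x_0,\infty)$, contradicting
Step 1.
\end{proof}

\begin{remark}
In \cite[Definition 2]{S1} an eigenfunction is required to decay along all
rays in the two Stokes regions that contain the real half-axes. This implies
$u(\pm\infty)=0$, so Theorem \ref{main} applies under that definition too.
\end{remark}

\section{Potentials with several odd terms}\label{extension}

Now let $P(z)=\sum_{k=0}^na_kz^k$ and $Q(z)=\sum_{k=0}^nb_kz^k$ be any real
polynomials with $b_n\neq0$, and let $V(z)=P(z^2)+izQ(z^2)$. With $\theta$ as
before, set
\begin{gather*}
A_k=a_k\cos\bigl((2n-2k+1)\theta\bigr),\qquad
B_k=b_k\sin\bigl((2n-2k)\theta\bigr),\\
W(r)=\sum_{k=0}^nA_kr^{2k}+\sum_{k=0}^{n-1}B_kr^{2k+1}.
\end{gather*}

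\begin{theorem}\label{extended}
Assume $W\geq0$ on $\R$. If $-u''+Vu=\lambda u$ has a solution $u\not\equiv0$
with $u(\pm\infty)=0$, then $\lambda\neq0$ and
$|\arg\lambda|<\frac{\pi}{2n+3}$.
\end{theorem}

\begin{proof}
The reflection $x\mapsto-x$ turns $Q$ into $-Q$ and $W(r)$ into $W(-r)$, so
we may assume $b_n>0$. Put $q=V-\lambda$. As before, we assume \eqref{signs}
and seek a contradiction. Since $W(r)+W(-r)\geq0$, the last nonzero $a_k$,
if there is one, is positive. So $\Re q$ is bounded below on $\R$, which is
all that Step 1 needs. The estimate \eqref{growth} depends only on the
leading term $ib_nz^m$ of $q$. It therefore suffices to redo Step 2.

Because $(m+2)\theta=\frac\pi2$, we have
$\Im[\omega^2V(r\omega)]=-W(-r)\leq0$ for all real $r$. By \eqref{green} and
\eqref{signs}, $\Im F(r\omega)$ is nonincreasing for $r\in\R$, and we only
have to find some $r<0$ where it is negative. For large $T$ and $x\leq-T$,
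\[
D_1\Im F=-\sin\theta\,|u'|^2
+\bigl[b_nx^m\cos\theta+O(|x|^{m-1})\bigr]|u|^2<0,
\]
so $\Im F(-T)<0$ by Step 1. The vertical segment from $-T$ up to
$-T\omega/\cos\theta$ consists of points $-te^{-is}$ with $t\geq T$ and
$0\leq s\leq\theta$. There, if $T$ is large enough,
\[
D_i\Im F=-\cos\theta\,|u'|^2
-\bigl[b_nt^m\sin(ms+\theta)+O(t^{m-1})\bigr]|u|^2\leq0,
\]
since $\theta\leq ms+\theta<\frac\pi2$. Hence $\Im F(r\omega)<0$ at
$r=-T/\cos\theta$, as required.
\end{proof}

\begin{remark}
Theorem \ref{extended} contains \cite[Theorem 3]{S1}. Let
$\epsilon_0=\epsilon_n=1$ and $\epsilon_k=\frac12$ for $0<k<n$. The
hypotheses of that theorem say that all $a_k\geq0$ and that
$B_k^2\leq4\epsilon_k\epsilon_{k+1}A_kA_{k+1}$ for $k<n$. As Shin observed,
they make each term of
\[
W(r)=\sum_{k=0}^{n-1}r^{2k}
\bigl(\epsilon_kA_k+B_kr+\epsilon_{k+1}A_{k+1}r^2\bigr)
\]
nonnegative.
\end{remark}

\section{Conclusions}

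We have derived the sector bound from the identity \eqref{green} and sign
checks on four straight pieces of a path. The arguments of \cite{S1,R} first
need the behavior of $u$ and $u'$ at complex infinity, in order to make
their integrals converge and their boundary terms vanish. Here the single
inequality \eqref{growth} takes the place of that theory, and the boundary
condition is used only on the real axis, where it is given. There are no
improper integrals and no limit in the angle, and the inequality comes out
strict for every admissible $P$.

The method does not show that the eigenvalues are real, because Step 2
requires $\Im(\omega^2\lambda)\geq0$. It would be interesting to know
whether the positivity theorems of \cite{DDT,S2,S3} can also be freed from
asymptotic theory.

\end{document}
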